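# Cramér's theorem in Hadamard spaces: inductive means and stochastic proximal iterations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a large deviation principle for Sturm's inductive mean of i.i.d. samples in an arbitrary separable Hadamard space, and more generally for the stochastic proximal point method with strongly convex losses. We assume no local compactness, lower curvature bound or smoothness. The rate function is the minimal entropy needed to steer a gradient flow. We require all exponential moments, and we show that one does not suffice: in contrast with the theorem of Bahadur and Zabell for linear spaces, even the weak large deviation principle can then fail. Finally, inductive means and empirical barycenters have the same rate function for all finitely supported laws exactly when the space is a convex subset of a Hilbert space.

## 1 Introduction

This paper determines the large deviations of recursively computed means in spaces of nonpositive curvature. To describe the basic case, let $(X,d)$ be a Hadamard space, and write $x\#_t y$ for the point at fraction $t$ of the geodesic from $x$ to $y$. Given i.i.d. samples $\xi_k$ with law $P$, the *inductive mean* is
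$$s_1=\xi_1,\qquad s_k=s_{k-1}\#_{1/k}\,\xi_k. \tag{1.1}$$
In a Hilbert space this is the arithmetic mean, and Cramér's theorem gives the exponential cost of its deviations. We ask for the corresponding theorem in a general Hadamard space.

There are two obstacles. First, $s_n$ depends on the order of the samples, so neither Sanov's theorem nor the usual subadditivity argument applies. Second, $X$ may be singular and need not be locally compact, so the drift of (1.1) need not be a continuous vector field and bounded trajectories need not have convergent subsequences.

**Limit theorems in nonpositive curvature.** Sturm [St02, St03] proved the law of large numbers for (1.1). Holbrook [Ho12] and Lim and Pálfia [LP14] obtained deterministic versions, and Bačák [Ba14] and Ohta and Pálfia [OP15] treated proximal iterations for other convex functions. The concentration inequalities of Funano [Fu10] and of Brunel and Serres [BS24] give exponential upper bounds, without identifying the rate.

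Large deviations for stochastic approximation in Euclidean space go back to [Wo72, Ku84, DK85]. For stochastic gradient descent with a smooth strongly convex objective, [BJK23] gives an upper bound, which is exact in the quadratic case. A different model, the geodesic random walk on a manifold, is treated in [KRV19]. We know of no large deviation principle for (1.1) on general Hadamard spaces.

**Contribution of this work and open directions.** Theorem 3.6 proves the large deviation principle for stochastic proximal iterations in every separable Hadamard space. It contains Cramér's theorem for inductive means (Corollary 3.7). It also gives the exact rate of the projected stochastic subgradient method for nonsmooth losses in Hilbert space (Corollary 3.8).

Our moment condition is the one used by Donsker and Varadhan [DV76] in Banach spaces. There, a weak large deviation principle holds without any moment condition [BZ79]. Theorem 3.9 shows that this is false in Hadamard spaces, even when an exponential moment exists. Theorem 3.10 shows that any departure from flatness makes the inductive mean deviate more easily than the empirical barycenter, for a suitable law on three points.

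Our counterexample is not locally compact. We leave open whether one exponential moment suffices in locally compact spaces.

**Organization.** Section 2 explains the argument informally, and Section 3 states the results. Section 4 contains the deterministic estimates on which the proof of Theorem 3.6, given in Section 5, is based. Sections 6 and 7 prove Theorems 3.9 and 3.10. The results quoted from the literature are listed in Appendix A as (A1)–(A6).

## 2 An informal account of the technical aspects

No proof relies on the heuristics of this section.

### 2.1 From the recursion to a controlled gradient flow

One step of (1.1) is a proximal step for $\frac12d^2(\cdot,\xi_k)$. Suppose that the samples with $k\approx tn$ have empirical law $\nu_t$. Then $s_{\lfloor tn\rfloor}$ should follow
$$t\,\dot\gamma_t=-\operatorname{grad}\Big(\tfrac12\int d^2(\cdot,\xi)\,\nu_t(d\xi)\Big)(\gamma_t),$$
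at the exponential cost $\int_0^1H(\nu_t|P)\,dt$. Minimizing this cost subject to $\gamma_1=x$ gives the candidate rate function.

Time-dependent controls are needed. On a tripod with unit legs, with $P$ uniform on the three ends, $n$ times the distance from $s_n$ to the centre is a reflected random walk with up-probability $1/3$. Reaching a distance $r\le1/3$ costs $r\log2$, by waiting first and climbing at the end. For the empirical barycenter, every positive distance costs at least $\frac12\log\frac98$.

### 2.2 Forgetting the order within a block

The variational inequality for a proximal step is linear in the loss. If we freeze two trajectories on a short block of indices, their distance therefore depends only on the sums of the losses over that block. These sums are random functions on $X$, to which Cramér's theorem in a Banach space applies. All compactness comes from that Banach space.

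Freezing on blocks is classical in stochastic approximation [Ku84], and block arguments also underlie [Ho12, LP14]. Here we need a version that is uniform over all sequences of bounded exponential cost.

### 2.3 Where the moment condition enters

One sample at distance of order $n$ can carry the mean a macroscopic distance into a random branch of the space. Many smaller samples cannot imitate this, because they fall into different branches and cancel. If the tail of $P$ is lacunary, such excursions are cheap for some $n$ and expensive for others. Section 6 builds a space in which an excursion leaves a lasting displacement.

**Notation.** We fix $o\in X$ and write $|x|=d(o,x)$ and $B_R=\{|x|\le R\}$. For a function $f$, we let $\|f\|_R$ be its supremum norm and $L_R(f)$ its Lipschitz constant on $B_R$. Relative entropy is denoted by $H$.

## 3 Controlled flows and main results

### 3.1 Set-up

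A function on a geodesic space is *$\kappa$-convex* if
$$f(x\#_ty)\le(1-t)f(x)+tf(y)-\tfrac\kappa2t(1-t)d^2(x,y).$$
Throughout, $X$ is a separable Hadamard space, that is, a complete separable geodesic space in which $\frac12d^2(\cdot,z)$ is $1$-convex for every $z$. Let $\mathcal C$ be the set of $1$-convex functions that vanish at $o$ and are Lipschitz on bounded sets. For $f\in\mathcal C$ we have $\|f\|_R\le RL_R(f)$.

**Definition 3.1 (Iterates).** For $\mathbf f=(f_1,\dots,f_n)\in\mathcal C^n$, set $x_0(\mathbf f)=o$ and
$$x_k(\mathbf f)=\operatorname{argmin}\Big\{f_k+\tfrac{k-1}{2}\,d^2(x_{k-1}(\mathbf f),\cdot)\Big\}.$$

This is the proximal point method with step $1/(k-1)$. Multiplying the losses by $a$ covers $\kappa$-convex losses and steps $a/(k-1)$ whenever $a\kappa\ge1$.

**Assumption 3.2 (Random losses).** We are given a standard Borel probability space $(\Xi,P)$ and a map $\xi\mapsto f_\xi\in\mathcal C$ such that, for every $R\ge1$:

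- (a) $\xi\mapsto f_\xi|_{B_R}$ is a Borel map into a closed separable subspace $E_R$ of $C_b(B_R)$;
- (b) $\Lambda_R(\lambda):=\log\int e^{\lambda L_R(f_\xi)}P(d\xi)<\infty$ for every $\lambda>0$.

The function $L_R$ is lower semicontinuous on $E_R$, hence Borel. For i.i.d. $\xi_k$ with law $P$, we put $Z_n=x_n(f_{\xi_1},\dots,f_{\xi_n})$.

### 3.2 Controls and the rate function

If $H(\mu|P)<\infty$, then $f_\mu:=\int f_\xi\,\mu(d\xi)$ belongs to $\mathcal C$ by (A5). Let $S^\mu_\tau$ be the gradient flow of $f_\mu$, see (A3).

**Definition 3.3 (Controls).** A *control* is a family $\nu=(\nu_t)_{t\in(0,1]}$ of probability measures with jointly measurable densities with respect to $P$ and with finite cost
$$\mathcal H(\nu)=\int_0^1H(\nu_t|P)\,dt.$$
Its *discretization* is the sequence $\mathbf g\in\mathcal C^n$ given by $g_k=n\int_{(k-1)/n}^{k/n}f_{\nu_t}\,dt$. We write $\Phi_n(\nu)=x_n(\mathbf g)$.

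**Proposition 3.4.** *Under Assumption 3.2, the limit $\Phi(\nu)=\lim_n\Phi_n(\nu)$ exists for every control. If $0=t_0<\dots<t_m=1$ and $\nu_t=\mu_i$ on $(t_{i-1},t_i]$, then*
$$\Phi(\nu)=S^{\mu_m}_{\log(t_m/t_{m-1})}\circ\dots\circ S^{\mu_2}_{\log(t_2/t_1)}\big(\operatorname{argmin}f_{\mu_1}\big). \tag{3.1}$$

**Definition 3.5 (Rate function).** We set $I(x)=\inf\{\mathcal H(\nu):\Phi(\nu)=x\}$, with $\inf\emptyset=\infty$.

### 3.3 Main results

**Theorem 3.6.** *Let Assumption 3.2 hold. Then $I$ has compact sublevel sets, and the infimum defining $I(x)$ is attained whenever it is finite. For every closed $F\subset X$ and every open $O\subset X$,*
$$\limsup_n\tfrac1n\log\mathbb P(Z_n\in F)\le-\inf_FI,\qquad \liminf_n\tfrac1n\log\mathbb P(Z_n\in O)\ge-\inf_OI.$$

In particular, $I$ vanishes only at the minimizer of $f_P$.

**Corollary 3.7 (Cramér's theorem).** *Let $P$ be a Borel probability measure on $X$ with $\int e^{\lambda|\xi|}P(d\xi)<\infty$ for all $\lambda>0$. Then the inductive means $s_n$ satisfy the large deviation principle of Theorem 3.6, with $f_\xi=\frac12d^2(\cdot,\xi)-\frac12|\xi|^2$.*

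**Corollary 3.8 (Subgradient method).** *Let $X$ be a bounded closed convex subset of a separable Hilbert space, with metric projection $\Pi$, and let Assumption 3.2 hold. Let $G(\xi)\ge\operatorname{Lip}(f_\xi)$ have all exponential moments. Define*
$$Y_k=\Pi(Y_{k-1}-\zeta_k/k),\qquad Y_0\in X,$$
*where $\zeta_k$ is any measurably chosen subgradient of $f_{\xi_k}$ at $Y_{k-1}$ with norm at most $G(\xi_k)$. Then $Y_n$ satisfies the large deviation principle with the same rate function $I$.*

The next result shows that the moment condition cannot be replaced by the existence of one exponential moment.

**Theorem 3.9.** *There are a separable Hadamard space $X$, a law $P$ with $\int e^{\alpha|\xi|}P(d\xi)<\infty$ for some $\alpha>0$, a compact set $C$ and an open set $O\supset C$ such that*
$$\limsup_n\tfrac1n\log\mathbb P(s_n\in C)>\liminf_n\tfrac1n\log\mathbb P(s_n\in O).$$
*Hence $s_n$ satisfies no weak large deviation principle at speed $n$.*

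For finitely supported $\mu$, let $b(\mu)$ be its barycenter, the minimizer of $\int d^2(\cdot,\xi)\,\mu(d\xi)$. If $P$ is finitely supported, Sanov's theorem and the contraction principle show that empirical barycenters have the rate function
$$I_{\rm bar}(x)=\inf\{H(\mu|P):b(\mu)=x\}.$$
Constant controls give $I\le I_{\rm bar}$ for the rate function of Corollary 3.7.

**Theorem 3.10.** *The following are equivalent:*

- *(a) $I=I_{\rm bar}$ for every finitely supported $P$;*
- *(b) $I=I_{\rm bar}$ for every $P$ supported on three points;*
- *(c) $X$ is isometric to a closed convex subset of a Hilbert space.*

## 4 Preparations for the proof of Theorem 3.6

We first state two deterministic lemmas and then prove them. In both, $\mathbf f,\mathbf g\in\mathcal C^n$ and
$$x_k=x_k(\mathbf f),\qquad y_k=x_k(\mathbf g),\qquad \psi_k=f_k-g_k,\qquad D_k=k\,d(x_k,y_k).$$
The first lemma is a weighted form of the standard resolvent estimates, compare [Ma98].

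**Lemma 4.1.** *For $1\le k\le n$:*

- *(a) $D_k^2-D_{k-1}^2\le2k\,[\psi_k(y_k)-\psi_k(x_k)]$;*
- *(b) $k|x_k|\le\sum_{j\le k}L_1(f_j)$;*
- *(c) if $x_{k-1},x_k\in B_R$, then $k\,d(x_{k-1},x_k)\le2L_R(f_k)$.*

By (a) and (b), $x_n(\mathbf f)$ is continuous for uniform convergence on bounded sets, as long as the $L_1(f_k)$ stay bounded. In particular $Z_n$ is measurable.

Now fix nondecreasing functions $\omega_\rho:(0,1]\to[0,\infty)$, for $\rho\ge1$, with $\omega_\rho(0+)=0$. We call $\mathbf f$ *$R$-tame* if
$$\sum_{k\in J}L_\rho(f_k)\le n\,\omega_\rho(|J|/n)$$
for $\rho\in\{1,R\}$ and every nonempty interval $J\subset\{1,\dots,n\}$. For $q\le n$, let $k_i=\lfloor in/q\rfloor$ and $J_i=\{k_{i-1}+1,\dots,k_i\}$.

**Lemma 4.2 (Order within blocks).** *For every $\varepsilon>0$ there are $R\ge1$ and $q\in\mathbb N$, depending only on $\varepsilon$ and $(\omega_\rho)$, such that for all $n\ge q$ and all $R$-tame $\mathbf f,\mathbf g\in\mathcal C^n$,*
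$$d^2(x_n,y_n)\le\varepsilon^2+\frac4n\sum_{i=1}^q\Big\|\sum_{k\in J_i}\psi_k\Big\|_R.$$

*Proof of Lemma 4.1.* The function minimized by $x_k$ is $k$-convex. By (A1), for all $z\in X$,
$$\tfrac k2d^2(x_k,z)+f_k(x_k)+\tfrac{k-1}2d^2(x_{k-1},x_k)\le f_k(z)+\tfrac{k-1}2d^2(x_{k-1},z). \tag{4.1}$$

(a) Take $z=y_k$ in (4.1), take $z=x_k$ in its counterpart for $\mathbf g$, and add. By (A2),
$$k\,d^2(x_k,y_k)\le(k-1)\,d(x_{k-1},y_{k-1})\,d(x_k,y_k)+\psi_k(y_k)-\psi_k(x_k).$$
Multiply by $2k$ and use $2D_{k-1}D_k\le D_{k-1}^2+D_k^2$.

(b) Convexity along the geodesic from $o$ to $x$ gives $f_k(x)\ge\frac12|x|^2-L_1(f_k)|x|$. Insert this in (4.1) with $z=o$, and use $d(x_{k-1},x_k)\ge\big||x_k|-|x_{k-1}|\big|$. We obtain
$$k|x_k|^2\le(k-1)|x_{k-1}||x_k|+L_1(f_k)|x_k|,$$
and (b) follows by induction.

(c) Take $z=x_{k-1}$ in (4.1). This gives $(k-\frac12)\,d^2(x_{k-1},x_k)\le L_R(f_k)\,d(x_{k-1},x_k)$. ∎

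*Proof of Lemma 4.2.* Choose $\tau\in(0,1)$ with $4\omega_1(\tau)^2\le\varepsilon^2/2$, and put $R=\max\{1,2\omega_1(1)/\tau\}$. Then choose $q\ge4/\tau$ so large that
$$\frac{16R\,\omega_R(1)}{q}+32\,\omega_R(2/q)\,\omega_R(1)\le\frac{\varepsilon^2}2. \tag{4.2}$$

*Step 1: the initial segment.* Each block has $|J_i|\le2n/q\le\tau n/2$. Hence there is $i_0$ with $\tau n/2\le k_{i_0}\le\tau n$. Lemma 4.1(b) gives
$$D_{k_{i_0}}\le2n\,\omega_1(\tau),\qquad x_k,y_k\in B_R\quad\text{for }k\ge k_{i_0}.$$

*Step 2: one later block.* Fix $i>i_0$, and write $\bar x=x_{k_{i-1}}$ and $\bar y=y_{k_{i-1}}$. Put
$$c_k=L_R(f_k)+L_R(g_k),\qquad \ell_i=\sum_{k\in J_i}c_k,\qquad e_i=\Big\|\sum_{k\in J_i}\psi_k\Big\|_R.$$
For $k\in J_i$ we have $k\le2k_{i-1}$. Lemma 4.1(c) therefore yields
$$k\big(d(x_k,\bar x)+d(y_k,\bar y)\big)\le4\ell_i.$$
Since $\psi_k$ is $c_k$-Lipschitz on $B_R$,
$$k[\psi_k(y_k)-\psi_k(x_k)]\le k_{i-1}[\psi_k(\bar y)-\psi_k(\bar x)]+2R|J_i|\,c_k+4\ell_ic_k.$$
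Summing over $k\in J_i$ and using Lemma 4.1(a), we get
$$D_{k_i}^2-D_{k_{i-1}}^2\le4ne_i+4R|J_i|\,\ell_i+8\ell_i^2.$$

*Step 3: conclusion.* Tameness gives $\ell_i\le2n\,\omega_R(2/q)$ and $\sum_i\ell_i\le2n\,\omega_R(1)$. Sum over $i>i_0$, divide by $n^2$, and apply Step 1 and (4.2). ∎

## 5 Proof of Theorem 3.6

### 5.1 Sequences of bounded cost are tame

Fix $K>0$ and define
$$\omega_\rho(\theta)=\inf_{\lambda>0}\frac{K+\theta\Lambda_\rho(\lambda)}{\lambda}.$$
These functions are nondecreasing, and $\omega_\rho(0+)=0$ by Assumption 3.2(b). By Chernoff's bound and a union bound over intervals,
$$\mathbb P\big((f_{\xi_1},\dots,f_{\xi_n})\text{ is not }R\text{-tame}\big)\le2n^2e^{-Kn}. \tag{5.1}$$
If $\mathcal H(\nu)\le K$, then (A5) gives $\int_AL_\rho(f_{\nu_t})\,dt\le\omega_\rho(|A|)$ for every interval $A$. The discretizations of $\nu$ are therefore $R$-tame for every $R$.

Given $\varepsilon>0$, take $R$ and $q$ from Lemma 4.2. Equip $E_R^q$ with the norm $\|u\|=\sum_i\|u_i\|_R$, and define
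$$U_i(\mathbf f)=\frac1n\sum_{k\in J_i}f_k,\qquad u_i(\nu)=\int_{(i-1)/q}^{i/q}f_{\nu_t}\,dt.$$
If $\mathbf g$ is the discretization of $\nu$ and $\mathcal H(\nu)\le K$, then $\|U(\mathbf g)-u(\nu)\|\le2qR\,\omega_R(1/n)$. Lemma 4.2 now shows that, for every $R$-tame $\mathbf f$,
$$d^2\big(x_n(\mathbf f),\Phi_n(\nu)\big)\le\varepsilon^2+4\|U(\mathbf f)-u(\nu)\|+8qR\,\omega_R(1/n). \tag{5.2}$$
In particular, any two controls of cost at most $K$ satisfy
$$\limsup_nd^2\big(\Phi_n(\nu'),\Phi_n(\nu)\big)\le\varepsilon^2+4\|u(\nu')-u(\nu)\|. \tag{5.3}$$

Write $U^n=U(f_{\xi_1},\dots,f_{\xi_n})$. Its components are independent, and $|J_i|/n\to1/q$. By (A6) and Jensen's inequality, $U^n$ satisfies the large deviation principle in $E_R^q$ with the good rate function
$$\Gamma(u)=\min\{\mathcal H(\nu):u(\nu)=u\}. \tag{5.4}$$

### 5.2 The endpoint map

*Proof of Proposition 3.4.* First let $\nu$ be a step control. For $1\le k\le t_1n$, the iterate is $\operatorname{argmin}f_{\mu_1}$. On the $i$-th interval the iterates are produced by resolvents of $f_{\mu_i}$, with steps $1/(k-1)$ whose sum tends to $\log(t_i/t_{i-1})$. Each switching time accounts for at most one further step, which has length $O(1/n)$ by Lemma 4.1(b) and (c). Resolvents are nonexpansive, so (A3) gives (3.1).

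For a general control, take $K>\mathcal H(\nu)$ and $\varepsilon>0$. Let $\nu'$ be obtained by averaging $\nu$ over each interval $((i-1)/q,i/q]$. This is a step control with $\mathcal H(\nu')\le K$ and $u(\nu')=u(\nu)$. By (5.3), $\limsup_nd(\Phi_n(\nu),\Phi(\nu'))\le\varepsilon$. Hence $\Phi_n(\nu)$ is a Cauchy sequence. ∎

### 5.3 Compactness and the two bounds

*Proof of Theorem 3.6.*

*Step 1: compactness.* Let $\nu^m$ be controls of cost at most $K$. Their densities are uniformly integrable for $dt\otimes P$. Along a subsequence they converge weakly in $L^1$ to the density of a control $\nu$. Convexity and Fatou's lemma give $\mathcal H(\nu)\le\liminf_m\mathcal H(\nu^m)$.

Fix $\varepsilon$, with its $R$ and $q$, and abbreviate $L=L_R(f_\xi)$. By (A5), for all $\lambda,N>0$,
$$\int_0^1\!\!\int L\,\mathbf 1_{\{L>N\}}\,d\nu_t^m\,dt\le\frac1\lambda\Big(K+\log\int e^{\lambda L\mathbf 1_{\{L>N\}}}dP\Big).$$
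The right side tends to $0$ if first $N\to\infty$ and then $\lambda\to\infty$. Truncation therefore gives $u(\nu^m)\to u(\nu)$ weakly in $E_R^q$.

These vectors lie in the norm-compact set $\{\Gamma\le K\}$, so they converge in norm. By (5.3), $\limsup_md(\Phi(\nu^m),\Phi(\nu))\le\varepsilon$. As $\varepsilon$ was arbitrary, $\Phi(\nu^m)\to\Phi(\nu)$. This proves both attainment and compactness of the sublevel sets of $I$.

*Step 2: lower bound.* Let $\Phi(\nu)\in O$, and choose $\varepsilon$ so that $O$ contains the ball of radius $3\varepsilon$ around $\Phi(\nu)$. Take $K=\mathcal H(\nu)+1$. By (5.4),
$$\liminf_n\tfrac1n\log\mathbb P\big(\|U^n-u(\nu)\|<\varepsilon^2\big)\ge-\mathcal H(\nu).$$
By (5.1), the same bound holds after intersecting with the event that the sample is $R$-tame. On that intersection, (5.2) gives $Z_n\in O$ for all large $n$.

*Step 3: upper bound.* Let $0\le h<\inf_FI$; if there is no such $h$, there is nothing to prove. The compact set $\{I\le h\}$ has distance greater than $3\varepsilon$ from $F$, for some $\varepsilon>0$. Take $K=h+1$.

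By (5.4) there are finitely many controls $\nu^1,\dots,\nu^m$ of cost at most $h$ such that the open balls of radius $\varepsilon^2$ around the $u(\nu^l)$ cover $\{\Gamma\le h\}$. The probability that $U^n$ lies outside these balls is at most $e^{-hn+o(n)}$.

If $U^n$ lies in the $l$-th ball and the sample is $R$-tame, then (5.2) gives $d(Z_n,\Phi(\nu^l))<3\varepsilon$ for large $n$. Since $I(\Phi(\nu^l))\le h$, this excludes $Z_n\in F$. Together with (5.1) we obtain $\mathbb P(Z_n\in F)\le e^{-hn+o(n)}$. ∎

### 5.4 The corollaries

*Proof of Corollary 3.7.* We have $L_R(f_\xi)\le R+|\xi|$, and (A2) gives $\|f_\xi-f_{\xi'}\|_R\le R\,d(\xi,\xi')$. So Assumption 3.2 holds. The minimizer of $d^2(\cdot,\xi)+(k-1)d^2(x,\cdot)$ is $x\#_{1/k}\xi$, whence $Z_n=s_n$. ∎

*Proof of Corollary 3.8.* Write $f_k=f_{\xi_k}$ and $G_k=G(\xi_k)$. Nonexpansiveness of $\Pi$ and $1$-convexity give, for $z\in X$,
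$$\tfrac k2d^2(Y_k,z)\le\tfrac{k-1}2d^2(Y_{k-1},z)+f_k(z)-f_k(Y_{k-1})+\frac{G_k^2}{2k}.$$
Since $d(Y_{k-1},Y_k)\le G_k/k$, the sequence $Y_k$ satisfies (4.1) with the additional term $2G_k^2/k$ on the right. The proof of Lemma 4.1(a), with equal losses, then gives
$$n^2d^2(Y_n,Z_n)\le4\sum_{k\le n}G_k^2.$$
For every $M>0$, the event $d(Y_n,Z_n)>\varepsilon$ thus requires $\sum_kG_k>Mn$ or $\max_kG_k>\varepsilon^2n/(4M)$. The second event is superexponentially unlikely. The exponential decay rate of the first tends to infinity with $M$. Hence $Y_n$ and $Z_n$ are exponentially equivalent, and [DZ98, Theorem 4.2.13] applies. ∎

## 6 Proof of Theorem 3.9

### 6.1 The space and an excursion

Let $T$ be a countably infinite family of half-lines glued at their origins. The product $T\times\mathbb R$ consists of half-planes, called *pages*, with coordinates $(r,h)\in[0,\infty)\times\mathbb R$. The pages are glued along the *spine* $\{r=0\}$.

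Let $X$ be this product with a unit segment attached at the point $(0,1)$. By (A4), $X$ is a separable Hadamard space. Put $o=(0,0)$.

Let $v_0$ be the free end of the segment. Distinguish two pages, and let $v_\pm$ be the points $(1,-2)$ in them. Define
$$P_0=\tfrac12\delta_{v_0}+\tfrac14\delta_{v_+}+\tfrac14\delta_{v_-}.$$
Write $\sigma=\sqrt{r^2+(h-1)^2}$. On an undistinguished page,
$$\tfrac12\int d^2(\cdot,\xi)\,P_0(d\xi)=\tfrac14(\sigma+1)^2+\tfrac14\big((r+1)^2+(h+2)^2\big). \tag{6.1}$$
On a distinguished page, $(r+1)^2$ is replaced by $r^2+1$. Near $o$, both expressions are at least $\frac14(9+2h^2)$, and their value at $o$ is $\frac94$. By convexity, $b(P_0)=o$.

Let $z=(1,0)$ in an undistinguished page, and consider $(r(t),h(t))=S^{P_0}_{\log t}z$ for $t\ge1$. As long as $r>0$, (A3) and (6.1) give
$$(tr)'=-\frac12-\frac r{2\sigma},\qquad (th)'=-\frac12+\frac{1-h}{2\sigma}<0.$$
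The curve therefore reaches the spine at a time $t_*\in(1,3]$, at a point $x_*$ with $h<0$. Neither $t_*$ nor $x_*$ depends on the page. Moreover $0<|x_*|<1$, because $(th)'\ge-1$.

### 6.2 The law

Set
$$\beta=\frac{|x_*|^2}{100},\qquad \alpha=\frac{\beta^2}{30000},\qquad a_j=(2j)!,\qquad M_j=\lceil e^{a_j/\beta}\rceil,\qquad w_j=\alpha2^{-j}e^{-\alpha a_j}.$$
Index the undistinguished pages by pairs $(j,l)$ with $j\ge1$ and $1\le l\le M_j$. Let $u_{j,l}$ be the point $(a_j,0)$ of page $(j,l)$; we call it a *far point of generation $j$*. With $p=\sum_jw_j\le\alpha$, define
$$P=(1-p)P_0+\sum_j\frac{w_j}{M_j}\sum_{l}\delta_{u_{j,l}}.$$
Since $\sum_jw_je^{\alpha a_j}=\alpha$, the exponential moment of order $\alpha$ is finite. Put $O=\{|x|>|x_*|/2\}$.

### 6.3 Times at which the excursion is cheap

Let $n_j=\lfloor t_*a_j\rfloor$, with $j$ large. Let $A_j$ be the event that $\xi_{a_j+1}$ is a far point of generation $j$ and that all other samples up to $n_j$ lie in the support of $P_0$. Then $\mathbb P(A_j)=w_j(1-p)^{n_j-1}$, so
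$$\liminf_j\tfrac1{n_j}\log\mathbb P(A_j)\ge-\alpha/t_*+\log(1-p)\ge-3\alpha. \tag{6.2}$$

We claim that, conditionally on $A_j$, $s_{n_j}\to x_*$ in probability. By symmetry we may assume that the far sample lies in the page containing $z$.

Sturm's law of large numbers [St03] gives $s_{a_j}\to o$ in probability. By (A4), $d(s_{a_j+1},z)\to0$ in probability. Replace the first $a_j+1$ samples by $z$. By Lemma 4.1(a), this changes $s_{n_j}$ by at most $d(s_{a_j+1},z)$.

Now let $\nu$ equal $\delta_z$ on $(0,1/t_*]$ and $P_0$ on $(1/t_*,1]$. This is a control for the reference law $\frac12(P_0+\delta_z)$, and $\Phi(\nu)=x_*$ by (3.1). Both the modified sample and the discretization of $\nu$ are tame for $\omega_\rho(\theta)=(\rho+3)\theta$. By the ordinary law of large numbers, their block sums differ by $o(n_j)$ in probability. Lemma 4.2 proves the claim.

On $A_j$ the point $s_{n_j}$ takes finitely many values. Hence there are finite sets $C_j$ with $\max_{x\in C_j}d(x,x_*)\to0$ and $\mathbb P(s_{n_j}\in C_j\mid A_j)\to1$. For large $j_0$, the set $C=\{x_*\}\cup\bigcup_{j\ge j_0}C_j$ is compact and contained in $O$. By (6.2),
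$$\limsup_n\tfrac1n\log\mathbb P(s_n\in C)\ge-3\alpha. \tag{6.3}$$

### 6.4 Times at which it is expensive

Let $N=(2j+1)!$, so that $a_j/N\to0$ and $a_{j+1}/N\to\infty$.

*Step 1: the far samples.* Consider the following conditions on $\xi_1,\dots,\xi_N$:

1. no sample has generation greater than $j$;
2. the sum of $|\xi_k|$ over all far samples is at most $6N$;
3. in each page of generation at most $j$, the sum of $|\xi_k|$ over the far samples in that page is at most $\beta N$.

Condition 1 fails with probability at most $Ne^{-\alpha a_{j+1}}$. By Chernoff's bound with parameter $\alpha$, condition 2 fails with probability at most $(1+\alpha)^Ne^{-6\alpha N}\le e^{-5\alpha N}$.

For condition 3, use Chernoff's bound with parameter $1/\beta$. The choice of the $M_i$ makes the failure probability for one page at most $(1+\alpha)^Ne^{-N}\le e^{-5\alpha N}$. There are $e^{o(N)}$ such pages. So all three conditions hold outside an event of probability $e^{-5\alpha N+o(N)}$.

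*Step 2: a Lyapunov inequality.* Put $V_k=k|s_k|$, with $s_0=o$, and define
$$\langle x,y\rangle=\tfrac12\big(|x|^2+|y|^2-d^2(x,y)\big).$$
Then $|\langle x,y\rangle|\le|x||y|$. The $1$-convexity of $\frac12|\cdot|^2$ gives
$$V_k^2\le V_{k-1}^2+2(k-1)\langle s_{k-1},\xi_k\rangle+|\xi_k|^2. \tag{6.4}$$

Let $u$ be a far point. Let $r_u(x)$ be the coordinate $r$ of $x$ if $x$ lies in the page of $u$, and zero otherwise. We have
$$\langle x,u\rangle\le|u|\,r_u(x).$$
Indeed, the left side is $|u|r$ in the page of $u$ and $-|u|r$ in the other pages. On the attached segment, at distance $a$ from the spine, it is $a(1-\sqrt{1+|u|^2})\le0$.

The function $r_u$ is the distance to a closed convex set, so it is convex. Thus $k\,r_u(s_k)\le\sum_{i\le k}r_u(\xi_i)$. Under conditions 1–3, this is at most $\beta N$, and every far sample has $|\xi_k|\le\beta N$. The far samples therefore contribute at most $3\beta N\cdot6N=18\beta N^2$ to the sum of the increments in (6.4).

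*Step 3: the remaining samples.* Points in the support of $P_0$ satisfy $|\xi|^2\le5$. By convexity of $|\cdot|$, condition 2 implies $V_k\le9N$ for all $k\le N$. Put
$$\Delta_k=2(k-1)\langle s_{k-1},\xi_k\rangle\,\mathbf 1_{\{\xi_k\in\operatorname{supp}P_0\}}\,\mathbf 1_{\{V_{k-1}\le9N\}}.$$
Then $|\Delta_k|\le54N$. Since $b(P_0)=o$, (A1) gives $\int\langle x,\xi\rangle\,P_0(d\xi)\le0$ for all $x$. Hence the conditional mean of $\Delta_k$ given the past is nonpositive. By the Azuma–Hoeffding inequality,
$$\mathbb P\Big(\sum_{k\le N}\Delta_k>\beta N^2\Big)\le e^{-\beta^2N/5832}\le e^{-5\alpha N}.$$

*Step 4: conclusion.* Outside an event of probability $e^{-5\alpha N+o(N)}$, summing (6.4) gives
$$|s_N|^2\le19\beta+5/N<|x_*|^2/4$$
for large $j$. Therefore $\liminf_n\frac1n\log\mathbb P(s_n\in O)\le-5\alpha$. With (6.3), this proves the strict inequality of Theorem 3.9.

A weak large deviation principle with any rate function $\tilde I$ would give
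$$-3\alpha\le-\inf_C\tilde I\le-\inf_O\tilde I\le-5\alpha,$$
which is impossible. ∎

## 7 Proof of Theorem 3.10

In a convex subset of a Hilbert space, $\Phi(\nu)$ is the mean of $\int_0^1\nu_t\,dt$. Convexity of the entropy then shows that (c) implies (a). Clearly (a) implies (b). Assume (b).

*Step 1: barycenters can be computed successively.* Fix distinct points $a_1,a_2,a_3$ and positive weights $m_1,m_2,m_3$ with sum one. Put
$$z=\big(a_1\#_{m_2/(m_1+m_2)}a_2\big)\#_{m_3}a_3.$$
By (A3), $S_\tau^{\delta_a}x=x\#_{1-e^{-\tau}}a$. So $z=\Phi(\nu)$ for the control that uses $\delta_{a_1},\delta_{a_2},\delta_{a_3}$ in turn, for durations $m_1,m_2,m_3$.

Let $W$ be the set of probability vectors $w$ with $b(\sum_iw_i\delta_{a_i})=z$. It is closed and convex, because the condition that $z$ be a minimizer is a family of linear inequalities in $w$.

Take $c\in\mathbb R^3$ with $\min_ic_i=0$, and let $P$ be proportional to $\sum_ie^{-\theta c_i}\delta_{a_i}$, where $\theta>0$. The normalizing constant lies in $[1,3]$. Hence
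$$\theta\inf_{w\in W}c\cdot w-\log3\le I_{\rm bar}(z)=I(z)\le\theta\,c\cdot m+\log3.$$
In particular $W$ is nonempty. Letting $\theta\to\infty$ gives $\inf_Wc\cdot w\le c\cdot m$. Adding constants extends this inequality to all $c\in\mathbb R^3$. By separation, $m\in W$.

*Step 2: all triangles are flat.* Fix $t\in(0,1)$. Put $y=a_1\#_ta_2$, $D=d(y,a_3)$ and
$$g(u)=(1-t)\,d^2(y\#_ua_3,a_1)+t\,d^2(y\#_ua_3,a_2).$$
By Step 1, for every $s\in(0,1)$ the function $(1-s)g(u)+s(1-u)^2D^2$ is minimized at $u=s$. Thus $2sD^2$ is a subgradient of the convex function $g$ at $s$. Integrating gives $g(1)-g(0)=D^2$, that is,
$$d^2(a_1\#_ta_2,a_3)=(1-t)d^2(a_1,a_3)+t\,d^2(a_2,a_3)-t(1-t)d^2(a_1,a_2). \tag{7.1}$$
This identity also holds when two of the three points coincide.

*Step 3: the embedding.* By (7.1), the kernel $\langle x,y\rangle=\frac12(|x|^2+|y|^2-d^2(x,y))$ is affine along geodesics in each variable. For every probability vector $\pi$ on points $x_1,\dots,x_m$, successive geodesic interpolation therefore produces a point $x_\pi$ with $\langle x_\pi,\cdot\rangle=\sum_i\pi_i\langle x_i,\cdot\rangle$.

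Let $c_i$ be real coefficients. Since $\langle o,\cdot\rangle=0$, we may add the point $o$ and assume $\sum_ic_i=0$. Write $c=\lambda(\pi-\pi')$ with probability vectors $\pi,\pi'$. Then
$$\sum_{i,j}c_ic_j\langle x_i,x_j\rangle=\lambda^2d^2(x_\pi,x_{\pi'})\ge0.$$
The kernel is thus positive semidefinite, and it defines an isometric embedding of $X$ into a Hilbert space. The image is complete and geodesic, hence closed and convex. ∎

## Appendix A Background results

In (A1)–(A4), $X$ is a Hadamard space.

**(A1)** A continuous $\kappa$-convex function $f$, with $\kappa>0$, has a unique minimizer $x_*$. Moreover $f(z)\ge f(x_*)+\frac\kappa2d^2(x_*,z)$ for all $z$ [St03].

**(A2)** For all $x,y,x',y'\in X$, the quadruple inequality holds [St03]:
$$d^2(x',y)+d^2(y',x)\le d^2(x',x)+d^2(y',y)+2\,d(x',y')\,d(x,y).$$

**(A3)** Let $f$ be continuous, convex and bounded below. The resolvents
$$\mathcal J_\lambda x=\operatorname{argmin}\{f+d^2(x,\cdot)/(2\lambda)\}$$
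are nonexpansive. The gradient flow $S_\tau$ of $f$ is a continuous semigroup, and $\mathcal J_{\lambda_m}\cdots\mathcal J_{\lambda_1}x\to S_\tau x$ when $\sum_i\lambda_i\to\tau$ and $\max_i\lambda_i\to0$. Its orbits are curves of maximal slope. In particular they solve $\dot\gamma=-\nabla f(\gamma)$ wherever $X$ is locally Euclidean and $f$ is smooth. See [Ma98] and [AGS08, Chapter 4].

**(A4)** Euclidean products and one-point gluings of Hadamard spaces are Hadamard spaces. The distance to a closed convex set is convex, and $d(x\#_tz,y\#_tz)\le(1-t)d(x,y)$ [BH99].

**(A5)** For probability measures $\mu,P$ and measurable $\varphi\ge0$, one has $\int\varphi\,d\mu\le H(\mu|P)+\log\int e^\varphi\,dP$ [DZ98].

**(A6)** Let $V$ be a Borel map from $(\Xi,P)$ into a separable Banach space, with $\int e^{\lambda\|V\|}dP<\infty$ for all $\lambda$. Then $\frac1n\sum_{k\le n}V(\xi_k)$ satisfies the large deviation principle with the good rate function $v\mapsto\min\{H(\mu|P):\int V\,d\mu=v\}$ [DV76].

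## References

- [AGS08] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.
- [Ba14] M. Bačák, Computing medians and means in Hadamard spaces, *SIAM J. Optim.* 24 (2014).
- [BZ79] R. R. Bahadur, S. L. Zabell, Large deviations of the sample mean in general vector spaces, *Ann. Probab.* 7 (1979).
- [BJK23] D. Bajović, D. Jakovetić, S. Kar, Large deviations rates for stochastic gradient descent with strongly convex functions, *AISTATS*, 2023.
- [BH99] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.
- [BS24] V.-E. Brunel, J. Serres, Concentration of empirical barycenters in metric spaces, *Algorithmic Learning Theory*, 2024.
- [DZ98] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
- [DV76] M. D. Donsker, S. R. S. Varadhan, Asymptotic evaluation of certain Markov process expectations for large time, III, *Comm. Pure Appl. Math.* 29 (1976).
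- [DK85] P. Dupuis, H. J. Kushner, Stochastic approximations via large deviations: asymptotic properties, *SIAM J. Control Optim.* 23 (1985).
- [Fu10] K. Funano, Rate of convergence of stochastic processes with values in ℝ-trees and Hadamard manifolds, *Osaka J. Math.* 47 (2010).
- [Ho12] J. Holbrook, No dice: a deterministic approach to the Cartan centroid, *J. Ramanujan Math. Soc.* 27 (2012).
- [KRV19] R. C. Kraaij, F. Redig, R. Versendaal, Classical large deviation theorems on complete Riemannian manifolds, *Stochastic Process. Appl.* 129 (2019).
- [Ku84] H. J. Kushner, Asymptotic behavior of stochastic approximation and large deviations, *IEEE Trans. Automat. Control* 29 (1984).
- [LP14] Y. Lim, M. Pálfia, Weighted deterministic walks for the least squares mean on Hadamard spaces, *Bull. Lond. Math. Soc.* 46 (2014).
- [Ma98] U. F. Mayer, Gradient flows on nonpositively curved metric spaces and harmonic maps, *Comm. Anal. Geom.* 6 (1998).
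- [OP15] S. Ohta, M. Pálfia, Discrete-time gradient flows and law of large numbers in Alexandrov spaces, *Calc. Var. Partial Differential Equations* 54 (2015).
- [St02] K.-T. Sturm, Nonlinear martingale theory for processes with values in metric spaces of nonpositive curvature, *Ann. Probab.* 30 (2002).
- [St03] K.-T. Sturm, Probability measures on metric spaces of nonpositive curvature, *Contemp. Math.* 338 (2003).
- [Wo72] M. Woodroofe, Normal approximation and large deviations for the Robbins–Monro process, *Z. Wahrsch. Verw. Gebiete* 21 (1972).
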